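# Equivalence of the measures of non-Markovianity for open systems of any finite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distinguishability, entanglement and divisibility measures of non-Markovianity are known to single out the same time intervals for a qubit in the damped Jaynes-Cummings and dephasing models. We give versions of the three measures that do so for every evolution of every finite-dimensional system, invertible or not, and we bound them in terms of one another. It is enough to follow the distinguishability of three equally likely states of the system and an ancilla, or the robustness of their entanglement with one qutrit. Three states are also necessary. In every dimension $d\ge3$ we construct a smooth evolution that is not even P-divisible, although no trace distance ever increases, with any ancilla. These results settle a question of Chruściński, Rivas and Størmer on information backflow and a question of Kołodyński, Rana and Streltsov on entanglement.

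## I. Introduction

An open quantum system exchanges information with its environment. When the environment keeps no memory, the evolution between any two times is itself a quantum channel, and the process is called CP-divisible. Neither the distinguishability of states nor the entanglement with a distant party can then grow [1]. Breuer, Laine and Piilo (BLP) [2] accordingly measured non-Markovianity by revivals of the trace distance. Rivas, Huelga and Plenio (RHP) [3] measured it by revivals of entanglement, and by the failure of divisibility itself. Zeng, Tang, Zheng and Wang [4] showed that these three measures have the same non-Markovian intervals for a qubit in the damped Jaynes-Cummings and dephasing models.

In their original form the measures disagree for other models [5,6], so later work restored the equivalence by adding ancillas. The ancilla-assisted trace norm characterizes CP-divisibility for invertible evolutions [5,7], for evolutions with nonincreasing image [8], and for all qubit evolutions [9]. Whether it does so in general was asked in Refs. [8,9]. Rivas [10] gave a qutrit counterexample to the analogous statement without an ancilla and left the assisted case open; see Ref. [11] for a recent account. Kołodyński *et al.* [12] transferred the positive results to entanglement negativity. They asked whether entanglement can witness all non-Markovian evolutions, including noninvertible ones beyond qubits. Criteria valid for all evolutions do exist. They rest on the quantum Blackwell theorem and use guessing probabilities [13–15], or correlation measures built from them [16]. The number of states to be discriminated in these criteria grows with the dimension, and is $d^2$ in Ref. [15].

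Here we answer both questions. First, for any evolution of a $d$-level system and any two times,

$$\frac{\mathcal I^{\,4}}{1620\,d^{16}}\le \mathcal N_3\le \mathcal I^{(E)}\le 3\,\mathcal I . \tag{1}$$

In this formula $\mathcal N_3$ is the largest revival of the distinguishability of three states, $\mathcal I^{(E)}$ is the largest revival of entanglement with a qutrit, and $\mathcal I$ is the distance from divisibility. The main step reduces the discrimination of any number of states to that of three. Second, three states cannot be replaced by two in any dimension $d\geq3$. All derivations are analytical.

Section II defines the measures. Section III proves Eq. (1), Sec. IV constructs the counterexample for two states, and Sec. V concludes.

## II. Review of the three measures

An evolution of a $d$-level system $S$ is a continuous family $\Lambda_t$, $t\ge0$, of channels (completely positive trace-preserving maps) with $\Lambda_0=\mathrm{id}$. It is CP-divisible if for all $s<t$ there is a channel $V$ with $\Lambda_t=V\Lambda_s$. It is P-divisible if $V$ can be chosen positive and trace preserving. Ancillas are finite dimensional and do not evolve. For an operator $X$ on the system and an ancilla we write $X(t)=(\Lambda_t\otimes\mathrm{id})(X)$.

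The first measure concerns distinguishability. For positive operators $X_1,\dots,X_m$ put

$$P(\{X_i\})=\max_{\{M_i\}}\sum_i\mathrm{Tr}\,M_iX_i=\min\{\mathrm{Tr}\,Y:\ Y\ge X_i\text{ for all }i\}, \tag{2}$$

where the maximum is over measurements, $M_i\ge0$ and $\sum_iM_i=1$. The equality is the standard duality of state discrimination [17]. Optimal solutions obey $M_i(Y-X_i)=0$, and hence

$$Y=\sum_iM_iX_i=\sum_iX_iM_i . \tag{3}$$

For $m$ states define $D_m=P(\{\rho_i\})-1$. With equal priors, the best probability of identifying the state is $(1+D_m)/m$. In particular $D_2=\frac12\|\rho_1-\rho_2\|_1$ is the trace distance used by BLP. We set

$$\mathcal N_m(s,t)=\sup\big[D_m(\{\rho_i(t)\})-D_m(\{\rho_i(s)\})\big], \tag{4}$$

with the supremum over ancillas $A$ and initial states $\rho_i$ of $SA$.

The second measure concerns entanglement. As in Ref. [12], the ancilla $A$ stays with the system and we consider the cut $SA|C$. We take $C$ to be a qutrit. Our entanglement monotone is the generalized robustness [18], which Ref. [19] applied to non-Markovianity in the original RHP setting:

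$$E(\tau)=\min\{\mathrm{Tr}\,\sigma-1:\ \sigma\ge\tau,\ \sigma\text{ separable across }SA|C\}. \tag{5}$$

Here $\sigma$ is not normalized. The measure is

$$\mathcal I^{(E)}(s,t)=\sup_{A,\tau}\big[E(\tau(t))-E(\tau(s))\big]. \tag{6}$$

The third measure concerns divisibility. RHP defined it through the time-local generator, which need not exist when $\Lambda_t$ is not invertible. We therefore use the deficiency [15]

$$\mathcal I(s,t)=\tfrac12\min_V\|\Lambda_t-V\Lambda_s\|_\diamond , \tag{7}$$

where $V$ runs over channels and $\|\cdot\|_\diamond$ is the diamond norm. It lies in $[0,1]$, and it vanishes for all $s<t$ exactly when the evolution is CP-divisible.

Following Ref. [4], we call two measures equivalent if they vanish identically on the same evolutions. Equation (1) gives more, since it shows that the measures vanish on the same pairs of times.

## III. The case of three states

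In this section we prove Eq. (1), treating $\mathcal N_3$ first and $\mathcal I^{(E)}$ second. Fix $s<t$ and write $\mathcal I=\mathcal I(s,t)$.

We use one result of Jenčová [15, Theorem 1]. For $\delta\ge0$, one has $\mathcal I\le\delta$ if and only if

$$P(\{X_i(t)\})\le P(\{X_i(s)\})+\delta\,P(\{X_i\})$$

for all ensembles $X_i=\sigma_i/d^2$ of $d^2$ states $\sigma_i$ of the system and a $d$-level ancilla. These ensembles form a compact set and satisfy $P(\{X_i\})\ge1/d^2$. So there is one with

$$P(\{X_i(t)\})-P(\{X_i(s)\})\ge\mathcal I/d^2 . \tag{8}$$

Our task is to transfer this revival to three states.

Let $X_1,\dots,X_n$ be any positive operators whose sum $R$ has unit trace. Introduce a further ancilla $B$ with basis $|0\rangle,\dots,|n\rangle$, viewed as the sites of a chain. For $i=1,\dots,n$, link $i$ joins sites $i-1$ and $i$ and has the color $i$ mod 3. All congruences below are mod 3. For $0<\theta\le1$ define

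$$\epsilon=\frac\theta n,\qquad \ell=2n+\epsilon,\qquad \eta=\frac{\epsilon\theta}{\ell},$$

$$L=\epsilon|0\rangle\langle0|+\sum_{i=1}^n\big(|i-1\rangle-|i\rangle\big)\big(\langle i-1|-\langle i|\big). \tag{9}$$

The operator $L$ is positive definite and has trace $\ell$. Put $|u_i\rangle=|i-1\rangle+|i\rangle$ and $\Pi_a=\sum_{k\equiv a+1}|k\rangle\langle k|$ for $a=0,1,2$. The links of color $a$ are disjoint and avoid the sites of $\Pi_a$. We form three positive operators,

$$\widetilde X_a=L^{1/2}Z_aL^{1/2},\qquad Z_a=\sum_{i\equiv a}X_i\otimes|u_i\rangle\langle u_i|+\frac2\eta R\otimes(1-\Pi_a), \tag{10}$$

where $L$ acts on $B$. Substituting $F_a=L^{1/2}M_aL^{1/2}$ in Eq. (2) gives

$$P(\{\widetilde X_a\})=\max\Big\{\sum_a\mathrm{Tr}\,F_aZ_a:\ F_a\ge0,\ \sum_aF_a=1\otimes L\Big\}. \tag{11}$$

We bound this quantity from both sides. From now on $\{M_i\}$ and $Y$ denote optimal solutions of Eq. (2) for $X_1,\dots,X_n$, and $P=P(\{X_i\})\le1$.

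For the lower bound put $J_i=\sum_{j>i}[\epsilon(1-\theta)M_j+\epsilon^2]$ for $i=0,\dots,n$. Then $J_0=\epsilon$, $J_n=0$ and $0\le J_i\le\epsilon$. On sites $i-1$ and $i$ consider the block operator

$$F^{(i)}=\begin{pmatrix}1+J_{i-1}&-1\\-1&1-J_i\end{pmatrix}. \tag{12}$$

It is positive, because its Schur complement is

$$1-J_i-(1+J_{i-1})^{-1}=(J_{i-1}-J_i)-J_{i-1}^2(1+J_{i-1})^{-1}\ge\epsilon^2-\epsilon^2=0 .$$

The $J_i$ cancel at the interior sites, so $\sum_iF^{(i)}=1\otimes L$. Hence $F_a=\sum_{i\equiv a}F^{(i)}$ is admissible in Eq. (11). It satisfies $F_a\Pi_a=0$, and $\langle u_i|F_a|u_i\rangle=J_{i-1}-J_i$ for $i\equiv a$. Therefore

$$P(\{\widetilde X_a\})\ge\frac{2\ell}\eta+\sum_i\mathrm{Tr}\,X_i(J_{i-1}-J_i)\ge\frac{2\ell}\eta+\epsilon P-\epsilon\theta . \tag{13}$$

For the upper bound put $W=\sum_iM_iX_iM_i$, so that $W\ge0$ and $\mathrm{Tr}\,W\le1$. By Eq. (3),

$$\begin{pmatrix}\eta W&Y\\Y&R/\eta\end{pmatrix}=\sum_i\begin{pmatrix}\eta^{1/2}M_i\\\eta^{-1/2}\end{pmatrix}X_i\begin{pmatrix}\eta^{1/2}M_i&\eta^{-1/2}\end{pmatrix}\ge0 . \tag{14}$$

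Let $h_i=|i-1\rangle\langle i|+|i\rangle\langle i-1|$ and $T=1+\sum_ih_i$. Each link term in Eq. (9) has zero trace against $T$, so $\mathrm{Tr}\,TL=\epsilon$. Define

$$\widehat Y=Y\otimes T+\eta W\otimes1+\frac2\eta R\otimes1 .$$

If $\Delta_a$ projects onto the sites that lie on no link of color $a$, then

$$\widehat Y-Z_a=\sum_{i\equiv a}(Y-X_i)\otimes|u_i\rangle\langle u_i|+Y\otimes\Delta_a+\Big[\sum_{i\not\equiv a}Y\otimes h_i+\eta W\otimes1+\frac2\eta R\otimes\Pi_a\Big]. \tag{15}$$

The first two terms are positive. For the bracket, note that every link $i\not\equiv a$ has exactly one endpoint among the sites of $\Pi_a$. Place a copy of the matrix (14) on each such link, with $R/\eta$ at that endpoint. A site of $\Pi_a$ lies on at most two of these links, and any other site lies on at most one. The bracket therefore dominates the sum of the copies and is positive.

Thus $\widehat Y\ge Z_a$ for all three colors, and Eq. (11) yields

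$$P(\{\widetilde X_a\})\le\mathrm{Tr}\,\widehat Y(1\otimes L)\le\frac{2\ell}\eta+\epsilon P+\epsilon\theta . \tag{16}$$

Equations (13) and (16) show that the three operators $\widetilde X_a$ determine the value $P$ of the $n$-state problem to within $\theta$.

It remains to normalize them. Since $\langle u_i|L|u_i\rangle\le2$ and $\ell\le3n$,

$$\mathrm{Tr}\,\widetilde X_a\le2+\frac{2n\ell^2}{\theta^2}\le\kappa,\qquad \kappa=\frac{20n^3}{\theta^2}.$$

Add one level $|n+1\rangle$ to $B$ and define the states

$$\rho_a=\frac1\kappa\Big[\widetilde X_a+(\kappa-\mathrm{Tr}\,\widetilde X_a)\,R\otimes|n+1\rangle\langle n+1|\Big]. \tag{17}$$

The two terms occupy orthogonal blocks, so

$$\kappa P(\{\rho_a\})=P(\{\widetilde X_a\})+\max_a(\kappa-\mathrm{Tr}\,\widetilde X_a).$$

The evolution is linear, preserves traces and does not act on $B$. Hence $\rho_a(t)$ is obtained from the $X_i(t)$ by the same construction, and the last term above is constant in time.

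Suppose $\mathcal I>0$. Take the ensemble of Eq. (8), with $n=d^2$, and choose $\theta=\mathcal I/(3n)$. Applying Eq. (13) at time $t$ and Eq. (16) at time $s$ gives

$$\mathcal N_3\ge\frac\epsilon\kappa\Big(\frac{\mathcal I}n-2\theta\Big)=\frac{\theta^4}{20n^4}=\frac{\mathcal I^{\,4}}{1620\,d^{16}} . \tag{18}$$

The ancilla used has dimension $d(d^2+2)$. For $\mathcal I=0$ the bound is trivial.

We turn to the entanglement measure. The construction is a three-state version of the Bell-state flags of Ref. [12]. Add a qutrit $C'$ to the ancilla, and let $\Phi_a$ project onto the orthonormal vectors $3^{-1/2}\sum_{c=0}^2e^{2\pi iac/3}|cc\rangle$ of $C'C$. For any three states $\rho_a$ put

$$\tau=\tfrac13\sum_a\rho_a\otimes\Phi_a . \tag{19}$$

If $Y\ge\rho_a$ for all $a$, then

$$\tau\le Y\otimes\tfrac13\sum_a\Phi_a=Y\otimes\tfrac13\sum_c|cc\rangle\langle cc| .$$

The right side is separable and has trace $\mathrm{Tr}\,Y$, so $E(\tau)\le D_3(\{\rho_a\})$.

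Conversely, for a measurement $\{M_a\}$ put $O=3\sum_aM_a\otimes\Phi_a\ge0$. Every unit vector $|y\rangle$ of $C$ satisfies $\langle y|\Phi_a|y\rangle\le\frac13 1_{C'}$, and so $\langle y|O|y\rangle\le1$. For a separable $\sigma\ge\tau$ it follows that

$$\mathrm{Tr}\,\sigma\ge\mathrm{Tr}\,O\sigma\ge\mathrm{Tr}\,O\tau=\sum_a\mathrm{Tr}\,M_a\rho_a .$$

Thus $E(\tau)\ge D_3(\{\rho_a\})$. The form (19) is preserved by the evolution, so at all times

$$E(\tau(t))=D_3(\{\rho_a(t)\}), \tag{20}$$

which proves $\mathcal N_3\le\mathcal I^{(E)}$.

Finally we compare entanglement with divisibility. Let $\tau$ be any initial state of $SAC$, and let $V$ attain the minimum in Eq. (7). The operator $\tau(t)-(V\otimes\mathrm{id})\tau(s)$ is traceless and has trace norm at most $2\mathcal I$. Its positive part $\Xi$ therefore has trace at most $\mathcal I$. The operator

$$\Xi'=3\sum_c\langle c|\Xi|c\rangle\otimes|c\rangle\langle c|_C$$

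is separable. It is the sum of the conjugates of $\Xi$ by the three powers of $\mathrm{diag}(1,e^{2\pi i/3},e^{4\pi i/3})$ on $C$, so $\Xi'\ge\Xi$. If $\sigma$ is optimal in Eq. (5) for $\tau(s)$, then $(V\otimes\mathrm{id})\sigma+\Xi'$ is separable and dominates $\tau(t)$. Hence

$$E(\tau(t))\le E(\tau(s))+3\mathcal I . \tag{21}$$

Equations (18), (20) and (21) prove Eq. (1). We conclude that **for every evolution in every finite dimension, $\mathcal N_3$, $\mathcal I^{(E)}$ and $\mathcal I$ are positive on exactly the same pairs of times.** In particular, a single standard entanglement measure witnesses every failure of CP-divisibility.

The intervals found in Ref. [4] are a special case. In both models treated there, the channel is fixed by the factor $c(t)$ that multiplies the coherence. If $|c(t)|\le|c(s)|$, the channel of the same type with factor $c(t)/c(s)$ serves as $V$ (take the identity if $c(s)=0$). Otherwise the trace distance between the evolved states $(|0\rangle\pm|1\rangle)/\sqrt2$, which equals $|c|$, has grown, and no $V$ exists. Our three measures are thus positive exactly when $|c(t)|>|c(s)|$. Locally this is the condition that the decay rate be negative.

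Reference [4] also observed that detection in its two models needs no maximization over states. In general the maximization can be replaced by an average. Fix an ancilla of dimension $d(d^2+2)$ and any probability distribution of full support on triples of states. If $\mathcal I(s,t)>0$, then by continuity the increment of $D_3$ is positive on a nonempty open set of triples. So the mean of its positive part is nonzero exactly when $\mathcal I(s,t)>0$. By Eq. (20) the same holds for the entanglement of the states (19).

## IV. The case of two states

In this section we show that $\mathcal N_2$ is not equivalent to the measures above when $d\ge3$. We define an evolution, evaluate $\mathcal N_2$ for it, and then test its divisibility.

For $0\le x\le3/10$ consider the positive definite $d\times d$ matrix

$$G=\begin{pmatrix}1&x&x^5\\x&1&x\\x^5&x&1\end{pmatrix}\oplus1_{d-3}. \tag{22}$$

The unit vectors $|v_j\rangle=G^{1/2}|j\rangle$ form a basis, depend smoothly on $x$, and satisfy $\langle v_j|v_l\rangle=G_{jl}$. Define the channels $\Psi_x(\rho)=\sum_j\langle j|\rho|j\rangle\,|v_j\rangle\langle v_j|$ and the evolution

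$$\Lambda_t=\begin{cases}e^{-t/(1-t)}\,\mathrm{id}+\big(1-e^{-t/(1-t)}\big)\Psi_0,&0\le t<1,\\[2pt] \Psi_{x(t)},&t\ge1,\end{cases} \tag{23}$$

with $x(1)=0$ and $x(t)=\frac3{10}e^{-1/(t-1)}$ for $t>1$. This family is infinitely differentiable. Up to $t=1$ it is CP-divisible pure dephasing, so no trace norm grows there. After that, $x$ increases strictly and we may use it in place of time.

Take any ancilla and any Hermitian initial operator. For $t\ge1$ it has evolved into

$$X=\sum_j|v_j\rangle\langle v_j|\otimes X_j , \tag{24}$$

where the $X_j$ are Hermitian and independent of $x$. We shall show that $\|X\|_1$ does not increase with $x$.

First we derive a master equation for $X$. Define the operator $K$, which is not Hermitian for $x>0$, by $K|v_j\rangle=k_j|v_j\rangle$. Here $k_1=1$, $k_3=-1$ and all other $k_j$ vanish. For $x>0$, Eq. (22) gives

$$\frac{dG_{jl}}{dx}=\frac1{4x}\big[5(k_j-k_l)^2-(k_j^2-k_l^2)^2\big]G_{jl}. \tag{25}$$

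Define $\Omega$ by $d|v_j\rangle/dx=\Omega|v_j\rangle$, and put

$$\Omega_0=\frac1{4x}\big[5(K^2-K^\dagger K)-(K^4-K^{\dagger2}K^2)\big].$$

The left side of Eq. (25) equals $\langle v_j|\Omega+\Omega^\dagger|v_l\rangle$, and the right side equals $\langle v_j|\Omega_0+\Omega_0^\dagger|v_l\rangle$. Hence $\Omega=\Omega_0-iH$ with $H$ Hermitian.

Write $\mathcal D[O]X=OXO^\dagger-\frac12\{O^\dagger O,X\}$. If $|v\rangle$ is an eigenvector of $O$ with a real eigenvalue, then

$$\mathcal D[O]|v\rangle\langle v|=\tfrac12(O^2-O^\dagger O)|v\rangle\langle v|+\mathrm{h.c.}$$

Using this for $O=K$ and $O=K^2$, and suppressing the identity on the ancilla, we obtain

$$\frac{dX}{dx}=-i[H,X]+\frac1{2x}\big(5\,\mathcal D[K]-\mathcal D[K^2]\big)X . \tag{26}$$

One of the two rates is negative. We now show that the positive rate always outweighs it in the trace norm.

Let $\Theta_+$ and $\Theta_-=1-\Theta_+$ be the spectral projectors of $X$ for its nonnegative and negative eigenvalues. Put $X_\pm=\pm\Theta_\pm X\ge0$ and $\Theta=\Theta_+-\Theta_-$. The function $\|X\|_1$ is Lipschitz in $x$, so it suffices to bound its derivative at the points where that exists. At such a point $x_0$, the function $\|X(x)\|_1-\mathrm{Tr}\,\Theta(x_0)X(x)$ attains its minimum, zero. Hence $d\|X\|_1/dx=\mathrm{Tr}\,\Theta\,dX/dx$ there.

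The Hamiltonian term contributes nothing, because $\Theta$ commutes with $X$. For the dissipators, inserting $X=X_+-X_-$ gives

$$\mathrm{Tr}\,\Theta\,\mathcal D[O]X=-2Q(O),\qquad Q(O)=\sum_\pm\big\|\Theta_\mp OX_\pm^{1/2}\big\|_2^2 ,$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Therefore

$$\frac{d\|X\|_1}{dx}=-\frac1x\big[5Q(K)-Q(K^2)\big]. \tag{27}$$

To compare the two terms we use the form (24), which implies $KX=XK^\dagger$. With $K_\pm=\Theta_\pm K\Theta_\pm$ this gives $K_\pm X_\pm=X_\pm K_\pm^\dagger$. In particular, $K_\pm$ maps the range of $X_\pm$ into itself. Taking inverses on that range, define

$$B_\pm=X_\pm^{-1/2}K_\pm X_\pm^{1/2}=X_\pm^{-1/2}(K_\pm X_\pm)X_\pm^{-1/2}.$$

The second expression shows that $B_\pm$ is Hermitian. The first shows that, on the range of $X_\pm$, it is similar to the restriction of $K_\pm$. Its operator norm equals its spectral radius, so $\|B_\pm\|\le\|K\|$. Inserting $\Theta_++\Theta_-=1$ between the two factors of $K^2$, we find

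$$\Theta_\mp K^2X_\pm^{1/2}=(\Theta_\mp K)\big(\Theta_\mp KX_\pm^{1/2}\big)+\big(\Theta_\mp KX_\pm^{1/2}\big)B_\pm .$$

Consequently, for every ancilla,

$$Q(K^2)\le4\|K\|^2Q(K). \tag{28}$$

To bound $\|K\|$, take $|\psi\rangle=\sum_jc_j|v_j\rangle$ and put $c_\pm=(c_1\pm c_3)/\sqrt2$. Then

$$\|K\psi\|^2=(1-x^5)|c_+|^2+(1+x^5)|c_-|^2,$$

$$\|\psi\|^2=(1+x^5-2x^2)|c_+|^2+(1-x^5)|c_-|^2+|c_2+\sqrt2\,x\,c_+|^2+\sum_{j>3}|c_j|^2 .$$

For $x\le3/10$ it follows that

$$\|K\|^2\le\max\Big\{\frac1{1-2x^2},\ \frac{1+x^5}{1-x^5}\Big\}\le\frac{50}{41}<\frac54 . \tag{29}$$

Equations (27)–(29) give $d\|X\|_1/dx\le0$. So the trace norm of every Hermitian operator is nonincreasing throughout the evolution, and $\mathcal N_2(s,t)=0$ for all $s<t$.

Next we test divisibility. For channels one could apply the Gram-matrix criterion for transformations of pure states [20]. The following argument also excludes maps that are only positive. Choose $1<s<t$ such that $q=x(s)/x(t)$ lies in $[9/10,1)$. Write $|v_j\rangle$ for the vectors at time $s$ and $|w_j\rangle$ for those at time $t$. Suppose that a positive trace-preserving $V$ satisfies $\Lambda_t=V\Lambda_s$, so that $V(|v_j\rangle\langle v_j|)=|w_j\rangle\langle w_j|$.

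For distinct $j,l\le3$ put $C_{jl}=\frac12V(|v_j\rangle\langle v_l|+|v_l\rangle\langle v_j|)$. For any vector $|z\rangle$ write $z_j=\langle w_j|z\rangle$; these coordinates can be chosen freely. Positivity of $V$ on the vectors $|v_j\rangle+\lambda|v_l\rangle$, for all real $\lambda$, gives

$$|\langle z|C_{jl}|z\rangle|\le|z_j|\,|z_l| .$$

This Hermitian form thus vanishes on both hyperplanes $z_j=0$ and $z_l=0$. Hence $C_{jl}=\alpha_{jl}|w_j\rangle\langle w_l|+\mathrm{h.c.}$ for some number $\alpha_{jl}$. Trace preservation gives $2\,\mathrm{Re}\,\alpha_{jl}=G_{jl}(s)/G_{jl}(t)$. This ratio is $q$ for the pairs $(1,2)$ and $(2,3)$, and $q^5$ for the pair $(1,3)$.

Now choose all $z_j=1$ and $|\psi\rangle=|v_1\rangle-2q|v_2\rangle+|v_3\rangle$. Then

$$\langle z|V(|\psi\rangle\langle\psi|)|z\rangle=2\,(1-2q^2+q^5). \tag{30}$$

The polynomial $1-2q^2+q^5$ is convex on $[9/10,1]$. It equals $-0.02951$ at the left endpoint and zero at the right one, so it is negative on $[9/10,1)$. This contradicts the positivity of $V$.

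We conclude that **for every $d\ge3$, the smooth evolution (23) never increases the trace norm of a Hermitian operator, with any ancilla, and yet it fails to be P-divisible on every time interval after $t=1$.** In particular $\mathcal N_2$ vanishes identically, while $\mathcal N_3$, $\mathcal I^{(E)}$ and $\mathcal I$ do not. The result covers all Hermitian operators, so unequal priors do not help.

The same evolution escapes other common witnesses. Partial transposition on a distant party of any dimension commutes with $\Lambda_t$, so the negativity used in Ref. [12] never increases. Negativity therefore cannot replace the robustness in Sec. III. The relative entropy of two states has Frenkel's representation [21],

$$S(\rho\|\sigma)=\int_{-\infty}^{\infty}\frac{\mathrm{Tr}\,[(1-\lambda)\rho+\lambda\sigma]_-}{|\lambda|(\lambda-1)^2}\,d\lambda ,$$

and $\mathrm{Tr}\,X_-=\frac12(\|X\|_1-\mathrm{Tr}\,X)$. Hence no ancilla-assisted relative entropy increases, and neither does the mutual information with a distant party. Pairs of channels ordered in this entropic sense, without one being a post-processing of the other, were found recently [22]. Our example has the ordering for the trace norm, which implies the entropic one, and has it along a whole evolution starting from the identity.

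The threshold $d=3$ is exact. By Ref. [9], a qubit evolution is CP-divisible if the trace norm of every Hermitian operator on the system and a qubit ancilla is nonincreasing. With one more ancilla level such an operator can be made traceless, and so proportional to a difference of two states, at the cost of adding a constant to its norm [7,8]. Thus $\mathcal N_2$ is equivalent to the other measures when $d=2$.

## V. Conclusion

We have extended the equivalence of the distinguishability, entanglement and divisibility measures from two qubit models to all finite-dimensional evolutions. Once the first two measures are given an ancilla and based on three states and on the robustness of entanglement, all three have the same non-Markovian intervals and obey the bounds (1). No assumption on the environment or on invertibility is needed.

The least number of states whose ancilla-assisted distinguishability detects every non-Markovian evolution is now determined: it is two for a qubit and three for every $d\ge3$. We do not claim that the lower bound in Eq. (1) or the ancilla dimension $d(d^2+2)$ is optimal. Improving them would matter for experiments, because the revival guaranteed by our construction is small.
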